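# Circular Furstenberg sets can be smaller than linear ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circular $(s,t)$-Furstenberg set meets every member of a $t$-dimensional family of circles in dimension at least $s$. With lines in place of circles, the least possible Hausdorff dimension is $\min\{s+t,(3s+t)/2,s+1\}$. Fässler, Liu and Orponen asked whether circles obey the same bound. We prove that they do not, at any point of the triangle $0<3s<t<9/4-3s/2$. In particular, a conjecture of Liu is false. For small $s$, the coefficient $1/2$ of $t$ drops to at most $5/12$. As a consequence, a set of dimension $5/6+\epsilon$ can meet some circle around almost every point of the plane in positive dimension.

## 1 Introduction

Centre and radius serve as coordinates on the space of circles, so every family of circles has a Hausdorff dimension.

**Definition 1.1.** Let $0<s\le1$ and $0<t\le3$. We call $F\subset\mathbb R^2$ a *circular $(s,t)$-Furstenberg set* if the circles $S$ with $\dim_{\mathrm H}(F\cap S)\ge s$ form a family of dimension at least $t$. The infimum of $\dim_{\mathrm H}F$ over these sets is denoted by $\gamma(s,t)$.

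For lines, where $t\le2$, Orponen–Shmerkin [10] and Ren–Wang [11] showed that the corresponding infimum equals
$$\gamma_{\rm lin}(s,t):=\min\Big\{s+t,\ \frac{3s+t}2,\ s+1\Big\}.$$
Inverting the sharp linear examples, and using a union of parallel lines when $t>2$, gives
$$\gamma(s,t)\le\gamma_{\rm lin}(s,t).\tag{1.1}$$
Our main theorem says that this inequality is often strict.

**Theorem 1.2.** *Let $0<3s<t<\frac94-\frac32s$. Then $\gamma(s,t)<\gamma_{\rm lin}(s,t)$. More precisely, put*
$$\sigma:=\min\Big\{2s,\ \max\Big\{\frac{12s+t}{15},\ s+\frac t3-\frac12\Big\}\Big\},\qquad
\lambda:=\min\Big\{\frac{t+\sigma}2,1\Big\}+\max\{t-2,0\}.\tag{1.2}$$
*There is a compact circular $(s,t)$-Furstenberg set of Hausdorff dimension at most*
$$\Gamma(s,t):=s+\tfrac12\big(\lambda+\tfrac t3+\sigma\big),$$
*and $\Gamma(s,t)<\gamma_{\rm lin}(s,t)$.*

*Remark 1.3.* The theorem covers all pairs with $3s<t\le2-s$. If $3s<t\le(15-6s)/8$, it gives
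$$\gamma(s,t)\le\min\Big\{\frac{3s+t}2-\frac{t-3s}{30},\ \frac{5s}2+\frac{5t}{12}\Big\}.$$

A second construction gives the coefficient $5/12$ for all $t$.

**Theorem 1.4.** *For all $0<s\le1$ and $0<t\le3$, we have $\gamma(s,t)\le4s+5t/12$.*

**Corollary 1.5.** *For every $\epsilon>0$ there are $s>0$ and a $\sigma$-compact set $F\subset\mathbb R^2$ with $\dim_{\mathrm H}F<5/6+\epsilon$ such that almost every point of $\mathbb R^2$ is the centre of a circle $S$ with $\dim_{\mathrm H}(F\cap S)\ge s$.*

These results follow from a statement at a single scale $\delta$, Theorem 1.9. Our sets are unions of Möbius images of one subset of the real axis, so we formulate that statement in terms of Möbius maps. We identify $\mathbb R^2$ with $\mathbb C$.

**Notation 1.6 (Circles near the real axis).** For small $p\in\mathbb R^3$, let $S(p)$ be the circle or line
$$y=p_1+p_2x+p_3(x^2+y^2).\tag{1.3}$$
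Fix a left-invariant Riemannian metric on $PGL_2(\mathbb C)$, and let $|g|$ be the distance from $g$ to the identity. For small $|g|$, define $g\cdot p$ by $g(S(p))=S(g\cdot p)$. Put $\kappa(g):=g\cdot0$, so that $g$ maps the extended real axis onto $S(\kappa(g))$.

The actions $z\mapsto g(z)$ and $p\mapsto g\cdot p$ are smooth, which gives the following.

**(B)** If $|g|$ is small enough, then $g$ is $2$-bi-Lipschitz on $\{|z|\le2\}$ and on a fixed ball around $0\in\mathbb R^3$, and it moves the points of these sets by $O(|g|)$.

**Definition 1.7.** A non-empty finite indexed family of points of $\mathbb R^d$ is a *$(\delta,t,C)$-family* if every ball of radius $r\ge\delta$ contains a proportion at most $Cr^t$ of its members.

**Definition 1.8.** A triple $(s,t,u)$ is *realisable* if there is $C\ge1$ with the following property. Let $\eta\in2^{-\mathbb N}$ be sufficiently small, and let $\delta\in4^{-\mathbb N}$ be sufficiently small in terms of $\eta$. Then there are a set $X\subset[0,1)\cap\delta\mathbb Z$ and a finite family $\mathcal G$ of Möbius maps with $|g|\le C\eta$ such that:

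* **(R1)** $X$ is a $(\delta,s,C)$-family.
* **(R2)** $(\kappa(g)/\eta)_{g\in\mathcal G}$ is a $(\delta,t,C)$-family.
* **(R3)** With $Y:=\eta(\mathbb Z+X)\cap[0,1]$, the set $\mathcal G(Y):=\{g(x):g\in\mathcal G,\ x\in Y\}$ can be covered by $O_\eta(\delta^{-u})$ discs of radius $\delta$.

**Theorem 1.9.**

*(a) Under the hypotheses of Theorem 1.2, the triple $(s,t,\Gamma(s,t))$ is realisable.*

*(b) If $0<6s\le t$ and $3s+5t/12<1$, then $(s,t,u)$ is realisable for every $u>4s+5t/12$.*

### 1.1 Circles compared with lines

Fässler, Liu and Orponen [3] proved that equality holds in (1.1) for $t\le s$. In [3, Section 1.1] they raised the question of whether it always holds. Theorem 1.2 answers this in the negative. Liu [7, p. 302] conjectured that $\gamma(s,1)\ge(1+3s)/2$. By Remark 1.3, this fails for every $0<s<1/3$.

For lines, the value $s+1$ is reached as soon as $s+t\ge2$, by a theorem of Fu and Ren [4]. For circles, Theorem 1.4 gives $\gamma(s,t)<1$ whenever $t<12/5$ and $s$ is small enough.

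The finite version of the question asks whether points and circles satisfy the Szemerédi–Trotter bound up to subpolynomial factors. See [1, 6, 16] for work on this problem and on the related cutting problem. Our examples do not disprove that statement, because their incidences hold only up to an error $\delta$. In fact, exact configurations of rational points of polynomial height do obey the linear bound.

**Proposition 1.10.** *Let $P$ consist of $m$ points $z_1/z_2$, where $z_1,z_2$ are Gaussian integers of modulus at most $H$. For every $\epsilon>0$, the number of incidences between $P$ and any $n$ circles is $O_\epsilon\big(H^\epsilon(m^{2/3}n^{2/3}+m+n)\big)$.*

### 1.2 Earlier results and constructions

Besides the theorem in [3], which Zahl [15] extended to general curve families, the known lower bounds include Liu's estimate $\gamma(s,t)\ge s+t/3$ [7] and the Fourier-analytic estimates of Green, Harris, Ou, Ren and Tammen [5]. The authors of [5] conjectured that
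$$\gamma(s,t)\ge\min\{s+t,(5s+t)/3,s+1\},$$
and Xie [14] proved this for $2s+t\ge3$. Our examples are consistent with that conjecture. Orponen, Pyörälä and Yi [9] showed that the linear bound does extend to transversal families of curves, a class which excludes the family of all circles.

To our knowledge, (1.1) was the best previous upper bound. Our examples use several classical ingredients:

* grids rich in lines, and their iteration along a sparse sequence of scales, as in Wolff's examples [13];
* Elekes's grids rich in polynomial graphs [2];
* the fact that the Hopf map $\mathbb{RP}^3\to\mathbb{CP}^1$ takes lines to circles.

A related example for sine waves, with the ratio $1/3$, appears in [5]. The new step is to place a grid of parabolas inside the first-order deformations of a configuration of circles.

We prove no new lower bounds for $\gamma$, and we do not determine its value in the triangle of Theorem 1.2. As $s\to0$, Theorem 1.4 and [7] place it between $t/3$ and $5t/12$.

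**Question 1.** Is $\lim_{s\to0}\gamma(s,t)=5t/12$ for $0<t\le2$?

### 1.3 Ideas of the proof and structure of the paper

Suppose first that $s$ is negligible. Place an arithmetic progression with $N$ terms on each of a few equally spaced vertical lines. About $N^2$ lines and about $N^3$ parabolas meet all the progressions. Thus one dimension's worth of lines costs $1/2$ a dimension in the plane, while one dimension's worth of parabolas costs only $1/3$.

A parabola $y=a+bx+cx^2$ is within $O(c^2)$ of a circle or line over the unit interval. Hence the cheaper rate is available for circles at precision $\delta$, provided that $|c|\le\rho:=\delta^{1/2}$. This restriction confines the parameters to the $\rho$-neighbourhood of a plane, which is compatible with dimension $t\le2$. We therefore use lines at the scales between $1$ and $\rho$, and parabolas at the scales between $\rho$ and $\delta$. The average rate is $\frac12(\frac12+\frac13)=\frac5{12}$.

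For example, take $a,b,c\in\delta^{5/6}\mathbb Z$ with $|a|,|b|\le1$ and $|c|\le\rho$. This is a $(\delta,2,O(1))$-family of curves, and it takes only $O(\delta^{-5/6})$ values at each fixed rational abscissa.

When $s$ is not negligible, the abscissae have the form $x_0+\rho x_1$. The product of a coarse slope $b$ with $\rho x_1$ must then fit into the fine grid. We arrange this by moving some of the branching of the abscissae to the coarse scales. The parameter $\sigma$ measures the branching at those scales.

For $t>2$, lines are too few. Theorem 1.4 uses instead the Hopf images of lines in $\mathbb R^3$. These fill out the space of circles at the rate $1/2$, and they admit the same deformation.

Section 2 deduces the results on Hausdorff dimension from Theorem 1.9. Section 3 introduces the grids and the deformation. Sections 4 and 5 prove the two parts of Theorem 1.9, and Section 6 proves Proposition 1.10.

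### Notation

We write $\#E$ for cardinality and $|E|_\delta$ for the least number of $\delta$-discs covering $E$. Constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on the fixed exponents, but never on $\delta$. Dependence on $\eta$ is shown by a subscript. A *$(\delta,t)$-family* is a $(\delta,t,O(1))$-family. This property survives $O(1)$-bi-Lipschitz maps and perturbations of size $O(\delta)$.

## 2 Proofs of Theorems 1.2 and 1.4 and Corollary 1.5

We first record how non-concentration at two ranges of scales combines.

**Lemma 2.1.** *Let $\rho,\rho'\in(0,1]$ and $C,C'\ge1$, and let $(p_i)_{i\in I}$ be a $(\rho,t,C)$-family. Suppose that $|p_{ij}-p_i|\le A\rho$ for $(i,j)\in I\times J$, and that $(p_{ij}/\rho)_{j\in J}$ is a $(\rho',t,C')$-family for each $i$. Then $(p_{ij})$ is a $(\rho\rho',t,(A+1)^tCC')$-family.*

*Proof.* Fix a ball of radius $r\ge\rho\rho'$. The proportion of indices $i$ for which some $p_{ij}$ lies in the ball is at most $C(A+1)^t\max\{r,\rho\}^t$. This suffices if $r\ge\rho$. If $r<\rho$, then for each such $i$ the ball contains a proportion at most $C'(r/\rho)^t$ of the points $p_{ij}$. ∎

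**Proposition 2.2.** *Let $(s,t,u)$ be realisable. There are a compact set $X_\infty\subset[0,1]$ and a compact set $\mathcal G_\infty$ of Möbius maps, contained in any prescribed neighbourhood of the identity, such that*
$$\dim_{\mathrm H}X_\infty\ge s,\qquad\dim_{\mathrm H}\kappa(\mathcal G_\infty)\ge t,\qquad\dim_{\mathrm H}\mathcal G_\infty(X_\infty)\le u.$$

*Proof.* Fix a small $\eta_1\in2^{-\mathbb N}$. Given $\eta_j$ and $\mathcal G_1,\dots,\mathcal G_{j-1}$, apply Definition 1.8 with $\eta=\eta_j$ and a scale $\delta_j\le2^{-j}$, obtaining $X_j,Y_j,\mathcal G_j$. By (R3), we may take $\delta_j$ so small that
$$\#\mathcal G_1\cdots\#\mathcal G_{j-1}\cdot|\mathcal G_j(Y_j)|_{\delta_j}\le\delta_j^{-u-1/j}.\tag{2.1}$$
Put $\eta_{j+1}:=\eta_j\delta_j$, and define
$$X_\infty:=\Big\{\sum_{j\ge1}\eta_jx_j:x_j\in X_j\Big\},\qquad\mathcal G_\infty:=\Big\{\lim_{j\to\infty}g_1\cdots g_j:g_j\in\mathcal G_j\Big\}.$$
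The products converge because $|g_j|\le C\eta_j$. Both sets are compact. All the products involved are within $2C\eta_1$ of the identity, so (B) applies to them.

For the lower bounds, note that $\kappa(g_1\cdots g_j)=(g_1\cdots g_{j-1})\cdot\kappa(g_j)$. By (B), (R2), Lemma 2.1 and induction, the points $\kappa(g_1\cdots g_j)/\eta_1$ form a $(\delta_1\cdots\delta_j,t,C_1^j)$-family, with $C_1$ independent of $j$.

Choose the $g_j$ independently and uniformly, and let $\nu$ be the law of $\kappa(\lim g_1\cdots g_j)$. The factors after $g_j$ move this point by $O(\eta_{j+1})$. Therefore
$$\nu(B(p,r))\lesssim C_1^j(r/\eta_1)^t,\qquad\eta_{j+1}\le r\le\eta_j.$$
Here $r\le2^{-j(j-1)/2}$, so $C_1^j=r^{-o(1)}$ as $r\to0$. The mass distribution principle gives $\dim_{\mathrm H}\kappa(\mathcal G_\infty)\ge t$. The same argument, with (R1) and sums in place of products, gives $\dim_{\mathrm H}X_\infty\ge s$.

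For the upper bound, let $x=\sum\eta_ix_i\in X_\infty$ and $g=\lim g_1\cdots g_i\in\mathcal G_\infty$. For $i<j$ we have $\eta_ix_i\in\eta_{i+1}\mathbb Z\subset\eta_j\mathbb Z$. Hence $x^{(j)}:=\sum_{i\le j}\eta_ix_i$ belongs to $Y_j$. By (B),
$$g(x)=g_1\cdots g_{j-1}\big(g_j(x^{(j)})\big)+O(\delta_j).$$
Now (2.1) gives $|\mathcal G_\infty(X_\infty)|_{\delta_j}\lesssim\delta_j^{-u-1/j}$ for every $j$, which proves the last assertion. ∎

The pole of $z\mapsto1/(z+i)$ lies on no $S(p)$ with $p$ small. This map therefore turns the curves $S(p)$ into genuine circles, and the map from $p$ to their centres and radii is a local diffeomorphism. Applying it to $\mathcal G_\infty(X_\infty)$, we see that **every realisable triple $(s,t,u)$ yields a compact circular $(s,t)$-Furstenberg set of dimension at most $u$.**

*Proof of Theorem 1.2.* By Theorem 1.9(a), it remains to check that $\Gamma<\gamma_{\rm lin}$. The two hypotheses on $t$ can be written as
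$$\frac{12s+t}{15}<\frac{2s}3+\frac t9\qquad\text{and}\qquad s+\frac t3-\frac12<\frac{2s}3+\frac t9.$$
They also give $(12s+t)/15>s$ and $\frac{2s}3+\frac t9<\min\{\frac t3,1-\frac t3\}$. Consequently
$$s<\sigma<\frac{2s}3+\frac t9<\min\Big\{\frac t3,\ 1-\frac t3\Big\}.\tag{2.2}$$

If $t\le2$, then $\lambda\le(t+\sigma)/2$ and $\lambda\le1$. By (2.2),
$$2\Gamma\le2s+\frac{5t}6+\frac{3\sigma}2<3s+t<2(s+t)\qquad\text{and}\qquad2\Gamma\le2s+1+\frac t3+\sigma<2s+2.$$

If $t>2$, then $s<1/6$, so $\sigma=2s$ and $\lambda=t-1$. In this case $\Gamma=2s+\frac{2t}3-\frac12<s+1=\gamma_{\rm lin}$. ∎

*Proof of Theorem 1.4.* If $t<6s$, then $(3s+t)/2\le4s+5t/12$. If $3s+5t/12\ge1$, then $s+1\le4s+5t/12$. In both cases the claim follows from (1.1). In the remaining case we use Theorem 1.9(b). ∎

For the corollary we need Orponen's visibility theorem [8]. It says that if $E\subset\mathbb R^3$ is a Borel set with $\dim_{\mathrm H}E>2$, then the radial projection of $E\setminus\{p\}$ from $p$ has positive area for all $p$ outside a set of dimension at most $4-\dim_{\mathrm H}E$.

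*Proof of Corollary 1.5.* We may assume $\epsilon<1$. Take $t$ slightly larger than $2$ and $s$ small. Theorem 1.9(b) and Proposition 2.2 give compact sets $E=\kappa(\mathcal G_\infty)$ and $F_0=\mathcal G_\infty(X_\infty)$ with $\dim_{\mathrm H}E>2$ and $\dim_{\mathrm H}F_0<5/6+\epsilon$.

For $\zeta\in\mathbb C\setminus\mathbb R$, the equation $|z-\zeta|^2=0$ has the form (1.3) with
$$p(\zeta)=\frac{(|\zeta|^2,\,-2\operatorname{Re}\zeta,\,1)}{2\operatorname{Im}\zeta}.$$
These points form a smooth surface. The visibility theorem therefore provides $\zeta\notin F_0$ such that the radial projection of $E$ from $p(\zeta)$ has positive area.

The map $T(z)=1/(z-\zeta)$ acts projectively on equations of circles, and it sends $|z-\zeta|^2=0$ to the equation $1=0$. Changing the constant term in the equation of a circle does not change its centre. Thus $T$ takes the lines through $p(\zeta)$ to families of concentric circles, and the centre is an invertible projective function of the direction of the line. The directions whose centre is at infinity form a null set.

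It follows that the centres of the circles $T(S(p))$, $p\in E$, form a set of positive area. The rational translates of such a set cover almost all of the plane. Take $F:=T(F_0)+\mathbb Q^2$. ∎

## 3 Grids and first-order deformations

Fix exponents with
$$s\le\sigma\le2s,\qquad\sigma\le t/3,\qquad t/3+\sigma\le1.\tag{3.1}$$
Let $\eta,\delta$ be as in Definition 1.8, and put $\rho:=\delta^{1/2}$. For $\alpha\ge0$, let $N(\alpha)$ be the largest power of two not exceeding $\rho^{-\alpha}$. For a positive integer $N$, write $[N]:=\{0,\frac1N,\dots,\frac{N-1}N\}$.

**Lemma 3.1.** *If $N_i\sim\rho^{-\alpha_i}$ for $1\le i\le d$, then $[N_1]\times\dots\times[N_d]$ is a $(\rho,\sum_i\min\{\alpha_i,1\})$-family.*

*Proof.* For $\rho\le r\le1$, an interval of radius $r$ contains a proportion $\lesssim r+\rho^{\alpha_i}\lesssim r^{\min\{\alpha_i,1\}}$ of $[N_i]$. Multiply these bounds. ∎

### 3.1 The abscissae and the parabolas

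Put
$$N_0:=N(\sigma),\qquad N_1:=N(2s-\sigma),\qquad M:=N(t/3-\sigma),$$
and define
$$X:=[N_0]+\rho[N_1]\subset[0,1)\cap\delta\mathbb Z.$$
An interval of radius $r\in[\rho,1]$ contains a proportion $\lesssim r^\sigma\le r^s$ of $X$. If $r=\rho r'$ with $\rho\le r'\le1$, the proportion is
$$\lesssim\rho^\sigma(r')^{2s-\sigma}=r^s(\rho/r')^{\sigma-s}\le r^s.$$
This proves (R1).

The set $Y=\eta(\mathbb Z+X)\cap[0,1]$ has $O_\eta(\rho^{-2s})$ elements. Each of them can be written as
$$x=x_0+\rho x_1,\qquad x_0\in\frac\eta{N_0}\mathbb Z\cap[0,1],\quad x_1\in\eta[N_1].\tag{3.2}$$
If $\sigma=2s$, then $N_1=1$ and $x_1=0$.

We identify quadratic polynomials with their coefficient vectors, and set
$$\mathcal Q:=\{q_0+q_1z+q_2z^2:\ q_0\in[MN_0^2],\ q_1\in[MN_0],\ q_2\in[M]\}.$$
The three grids have exponents $t/3+\sigma$, $t/3$ and $t/3-\sigma$, which lie in $[0,1]$ by (3.1). So $\mathcal Q$ is a $(\rho,t)$-family by Lemma 3.1. For $x_0$ as in (3.2),
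$$q(x_0)\in\frac{\eta^2}{MN_0^2}\mathbb Z\cap[0,3],\qquad q\in\mathcal Q.\tag{3.3}$$
In particular, $q(x_0)$ takes only $O_\eta(\rho^{-t/3-\sigma})$ values.

### 3.2 The deformation

The next lemma turns a $t$-dimensional family of circles at scale $\rho$ into one at scale $\delta$.

**Lemma 3.2.** *Let $\mathcal F$ be a finite family of Möbius maps, each given by a matrix within $O(\eta)$ of the identity matrix. Write $\ell_f(z)$ for the denominator of $f\in\mathcal F$ given by this matrix. Suppose that $(\kappa(f)/\eta)_{f\in\mathcal F}$ is a $(\rho,t)$-family.*

*Then there is a family $\mathcal G=(f_q)_{f\in\mathcal F,\,q\in\mathcal Q}$ of Möbius maps with $|f_q|\lesssim\eta$ which satisfies (R2) and*
$$f_q(x)=f(x)+\frac{i\eta\rho\,q(x)}{\ell_f(x)^2}+O(\delta),\qquad x\in[0,1].\tag{3.4}$$

*Proof.* Let $\omega$ be a small complex polynomial of degree at most two. The time-one flow $e^\omega$ of $\dot z=\omega(z)$ is a Möbius map with $|e^\omega|\lesssim|\omega|$, and
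$$e^\omega(x)=x+\omega(x)+O(|\omega|^2),\qquad x\in[0,1].$$
Insert this in (1.3) with $p=\kappa(e^\omega)=O(|\omega|)$. We obtain
$$\operatorname{Im}\omega(x)=p_1+p_2x+p_3x^2+O(|\omega|^2),\qquad x\in[0,1].$$
Taking imaginary parts coefficient by coefficient, this means that
$$\kappa(e^\omega)=\operatorname{Im}\omega+O(|\omega|^2).\tag{3.5}$$

Let $\Delta_f=1+O(\eta)$ be the determinant of the matrix of $f$, so that $f'=\Delta_f/\ell_f^2$. Define
$$f_q:=f\circ e^\omega,\qquad\omega:=i\eta\rho\,q/\Delta_f.\tag{3.6}$$
Then $|f_q|\lesssim\eta$, and Taylor's formula gives (3.4).

By (3.5),
$$\frac{\kappa(e^\omega)}{\eta\rho}=\operatorname{Re}(1/\Delta_f)\,q+O(\rho).$$
Since $\operatorname{Re}(1/\Delta_f)\sim1$, for each fixed $f$ these points form a $(\rho,t)$-family in a ball of radius $O(1)$. Moreover, $\kappa(f_q)=f\cdot\kappa(e^\omega)$. By (B), Lemma 2.1 applies to the points $\kappa(f)/\eta$ and $\kappa(f_q)/\eta$ with $\rho'=\rho$, and it gives (R2). ∎

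The factor $1/\Delta_f$ in (3.6) is what makes the deformation useful. It ensures that the correction in (3.4) depends on $f$ only through the value $\ell_f(x)$. Different circles through a point can therefore share the same fine grid there.

## 4 Deforming lines: proof of Theorem 1.9(a)

Let $\sigma$ be as in (1.2). The conditions (3.1) hold by (1.2) and (2.2). We use the set $X$ of Section 3.1, so (R1) holds.

### 4.1 The case $t\le2$

Put
$$\beta:=\max\Big\{\frac{t-\sigma}2,\ t-1\Big\}\in[0,1],\qquad B:=N(\beta).$$
Considering separately $t+\sigma\le2$ and $t+\sigma>2$, we find
$$\min\{\beta+\sigma,1\}=\lambda,\qquad\lambda+\beta=t.\tag{4.1}$$
The choice of $\sigma$ also ensures that
$$\sigma=2s\qquad\text{or}\qquad\beta+2s-\sigma\le t/3+\sigma.\tag{4.2}$$
Indeed, for $\beta=(t-\sigma)/2$ the inequality says that $\sigma\ge(12s+t)/15$. For $\beta=t-1$ it says that $\sigma\ge s+t/3-1/2$.

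Let $\mathcal F$ consist of the maps
$$f(z)=z+i\eta(a+bz),\qquad a\in[BN_0],\quad b\in[B],\tag{4.3}$$
with $\ell_f=1$. Here $\kappa(f)/\eta=(a,b,0)$. These points form a $(\rho,t)$-family by Lemma 3.1 and (4.1). Lemma 3.2 gives a family $\mathcal G$ satisfying (R2).

To prove (R3), fix $x=x_0+\rho x_1\in Y$. Since $\rho q(x)=\rho q(x_0)+O(\delta)$, formula (3.4) becomes
$$f_q(x)=x+i\eta(v_0+\rho v_1)+O(\delta),\qquad v_0:=a+bx_0,\quad v_1:=bx_1+q(x_0).$$
We count the possible values of $v_0+\rho v_1$. All the grid spacings are powers of two, so the sum of two of the lattices is simply the finer one.

The number $v_0\in[0,2]$ lies in the lattice $\frac{\eta}{BN_0}\mathbb Z$, whose spacing is $\gtrsim_\eta\rho^{\beta+\sigma}$.

The number $v_1\in[0,4]$ lies in a dyadic lattice of spacing $\gtrsim_\eta\rho^{t/3+\sigma}$. For the term $q(x_0)$ this is (3.3). By (4.2), the term $bx_1$ either vanishes or lies in $\frac\eta{BN_1}\mathbb Z$ with $BN_1\lesssim\rho^{-t/3-\sigma}$.

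Hence $v_0+\rho v_1$ takes $O_\eta(\rho^{-(\beta+\sigma)-t/3-\sigma})$ values. Since $\beta\le1$, it also lies in a single lattice of spacing $\gtrsim_\eta\rho^{1+t/3+\sigma}$. Taking the better of the two counts and using (4.1), we find $O_\eta(\rho^{-\lambda-t/3-\sigma})$ values. Summing over $x\in Y$ gives
$$|\mathcal G(Y)|_\delta\lesssim_\eta\rho^{-2s-\lambda-t/3-\sigma}=\delta^{-\Gamma(s,t)}.$$

### 4.2 The case $t>2$

Now $\sigma=2s$. Take $\beta=1$ in (4.3). The first alternative in (4.2) holds, so the preceding count covers the points $f_q(x)$ by $O_\eta(\rho^{-2s-1-t/3-\sigma})$ discs of radius $\delta$.

Let $\mathcal F$ consist of the maps $k_d\circ f$, where $f$ is as in (4.3) and
$$k_d(z):=\frac z{1+i\eta dz},\qquad d\in[N(t-2)].$$
The point $\kappa(k_d\circ f)$ is a smooth function of $(\eta a,\eta b,\eta d)$. By (3.5), its differential at the origin is $\operatorname{diag}(1,1,-1)$. For small $\eta$, the map $(a,b,d)\mapsto\kappa(k_d\circ f)/\eta$ is therefore $2$-bi-Lipschitz on $[0,1]^3$. By Lemma 3.1, its values on our grid form a $(\rho,t)$-family, so Lemma 3.2 gives (R2).

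The matrix of $k_d$ has determinant one, so (3.6) shows that $(k_d\circ f)_q=k_d\circ f_q$. By (B),
$$|\mathcal G(Y)|_\delta\lesssim_\eta\rho^{-(t-2)}\rho^{-2s-1-t/3-\sigma}=\delta^{-\Gamma(s,t)}.$$
This proves Theorem 1.9(a). ∎

## 5 Deforming Hopf images of lines: proof of Theorem 1.9(b)

Take $\sigma=2s$. The hypotheses imply (3.1) and $t<12/5$. Choose $\beta\in(t/4,1)$ with $4s+\beta+t/6\le u$, and put $B:=N(\beta)$.

For $v=(a,b,c,d)\in[1,2]^4$, define
$$f^v(z):=\frac{z+i\eta(a+bz)}{1+i\eta(c+dz)}.$$
For real $x$, the point $f^v(x)$ is the image of $(x,a+bx,c+dx)$ under the map $(x,y,w)\mapsto(x+i\eta y)/(1+i\eta w)$. This is the Hopf map in an affine chart.

The inverse of $f^v$ is
$$z\mapsto\frac{(1+i\eta c)z-i\eta a}{1+i\eta b-i\eta dz}.$$
At $z=x+iy$, its value lies on the extended real axis exactly when
$$\big(1+\eta^2(bc-ad)\big)y=\eta\big(a+(b-c)x-d|z|^2\big).$$
Consequently
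$$K(v):=\frac{\kappa(f^v)}\eta=\frac{L(v)}{D(v)},\qquad L(v):=(a,b-c,-d),\quad D(v):=1+\eta^2(bc-ad).$$

### 5.1 Non-concentration of the circles

**Lemma 5.1.** *If $\rho$ is small enough in terms of $\eta$, there are $v^0\in[1,1+1/B]^4$ and $V\subset v^0+[B]^4$ such that $(K(v))_{v\in V}$ is a $(\rho,t)$-family, with a constant independent of $\eta$.*

*Proof.* For fixed $c$, the map $(a,b,d)\mapsto K(v)$ differs from an isometry by $O(\eta^2)$ in $C^1$. So, for every $v^0$, a ball of radius $r\in[1/B,1]$ contains $K(v)$ for a proportion $\lesssim r^3\le r^t$ of the points $v\in v^0+[B]^4$.

For the smaller radii, choose $v^0$ uniformly at random, and then choose $v$ uniformly in $v^0+[B]^4$. Then $v$ is uniformly distributed in $[1,2]^4$. For dyadic $r\in[\rho,1/B]$, let
$$n_r(v):=\#\{v'\in v^0+[B]^4:|K(v')-K(v)|\le2r\}.$$
We claim that
$$\mathbb E\,n_r(v)\lesssim_\eta1+B^3r^2.\tag{5.1}$$

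Sort the points $v'$ according to $e:=L(v')-L(v)$. This vector belongs to $B^{-1}\mathbb Z^3$ and has length $O(1)$.

Once $v$ and $e$ are fixed, $v'$ lies on a line of direction $(0,1,1,0)$. The condition $|K(v')-K(v)|\le2r$ confines $D(v')$ to an interval of length $O(r)$. Along that line, $D$ has derivative $\eta^2(b+c)\ge2\eta^2$. Since $r\le1/B$, each $e$ contributes $O_\eta(1)$ points $v'$.

Suppose that some $e\ne0$ contributes. Then $L(v')$ is within $O(r)$ of the line $\mathbb RL(v)$, so $|e\times L(v)|\lesssim r$. In other words, $L(v)$ is within $O(r/|e|)$ of the fixed line $\mathbb Re$. The law of $L(v)$ has bounded density and bounded support, so this event has probability $O(r^2/|e|^2)$. Finally,
$$\sum_{e\in B^{-1}\mathbb Z^3,\ 0<|e|\lesssim1}|e|^{-2}\lesssim B^3.$$
Adding the contribution of $e=0$ proves (5.1).

By Markov's inequality, the probability that $n_r(v)>r^tB^4$ for some dyadic $r\in[\rho,1/B]$ is
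$$\lesssim_\eta\sum_r\big(r^{-t}B^{-4}+r^{2-t}B^{-1}\big)\lesssim\log(1/\rho)\big(\rho^{4\beta-t}+\rho^{\beta-\max\{t-2,0\}}\big).$$
This tends to zero with $\rho$, because $\beta>t/4>t-2$.

We can therefore fix $v^0$ so that at least half of the points $v\in v^0+[B]^4$ satisfy $n_r(v)\le r^tB^4$ for all these $r$. Let $V$ be the set of those points. A ball of dyadic radius $r\in[\rho,1/B]$ which contains $K(v)$ for some $v\in V$ contains at most $n_r(v)\le2r^t\#V$ members of the family. Together with the first paragraph, this proves the lemma. ∎

### 5.2 Counting the points

Apply Lemma 3.2 to $\mathcal F=(f^v)_{v\in V}$. Then (R1) and (R2) hold. For $x\in Y$, formula (3.4) reads
$$f^v_q(x)=\frac{x+i\eta y}{1+i\eta w}+\frac{i\eta\rho\,q(x)}{(1+i\eta w)^2}+O(\delta),\qquad y:=a+bx,\quad w:=c+dx.$$
Thus $f_q^v(x)$ is determined up to $O(\delta)$ by the four numbers $x,y,w,q(x)$.

Since $\sigma=2s$, we have $x\in\frac\eta{N_0}\mathbb Z$. For fixed $x$, each of $y$ and $w$ lies in $[0,4]$ and in a fixed translate of $\frac\eta{BN_0}\mathbb Z$. Using (3.3) for $q(x)$, we conclude that
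$$|\mathcal G(Y)|_\delta\lesssim_\eta\rho^{-2s}\cdot\big(\rho^{-\beta-2s}\big)^2\cdot\rho^{-t/3-2s}=\delta^{-(4s+\beta+t/6)}\le\delta^{-u}.$$
This is (R3), and Theorem 1.9(b) is proved. ∎

## 6 Exact incidences: proof of Proposition 1.10

Lift each $p=z_1/z_2\in P$ to a vector $\tilde p=(z_1,z_2)$ with coprime entries. The real lines $\mathbb R\tilde p$ are $m$ distinct points of $\mathbb{RP}^3$.

Circles containing at most two points of $P$ contribute at most $2n$ incidences. Let $S$ contain at least three. By Cramer's rule, $S$ is the zero set of a Hermitian form $Q$ on $\mathbb C^2$ whose matrix has Gaussian integer entries of size $O(H^6)$ and determinant $-\Delta<0$. We take $Q$ to be linear in its first argument.

For $p\in P\cap S$, the linear form $Q(\cdot,\tilde p)$ vanishes at $\tilde p$. Hence
$$Q(\cdot,\tilde p)=\mu_p\det(\cdot,\tilde p)$$
for some $\mu_p$, and coprimality gives $\mu_p\in\mathbb Z[i]$.

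Let $p'$ be another point of $P\cap S$. Computing the Gram determinant of $\tilde p,\tilde p'$ gives
$$|Q(\tilde p',\tilde p)|^2=\Delta\,|\det(\tilde p',\tilde p)|^2,$$
so $|\mu_p|^2=\Delta$. By the divisor bound, the value of $\mu_p$ splits $P\cap S$ into $O_\epsilon(H^\epsilon)$ classes.

The lifts of the class with $\mu_p=\mu$ lie in the real subspace
$$W_\mu:=\{w\in\mathbb C^2:Q(\cdot,w)=\mu\det(\cdot,w)\}.$$
The left side of the defining equation is conjugate-linear in $w$, the right side is linear, and $\mu\ne0$. So $W_\mu\cap iW_\mu=\{0\}$, and $\dim_{\mathbb R}W_\mu\le2$. A class with at least two points therefore spans a line in $\mathbb{RP}^3$. The Hopf image of this line is a circle contained in $S$, and hence equals $S$. It follows that different classes, whether on the same circle or on different circles, give different lines.

Classes with one point contribute $O_\epsilon(H^\epsilon n)$ incidences. All the remaining incidences are incidences between $m$ points and $O_\epsilon(H^\epsilon n)$ distinct lines in $\mathbb{RP}^3$. Project generically to a plane, and apply the Szemerédi–Trotter theorem [12], which bounds the number of incidences between $m$ points and $n'$ lines by $O(m^{2/3}n'^{2/3}+m+n')$. ∎
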